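\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4wide}

\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Kn}{(K^*)^n}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Evertse's bound $2^n$]{A short proof of Evertse's
bound $2^n$ for linear equations with unknowns from a multiplicative group}
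\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ga$ be a finite rank subgroup of $\Kn$, where $K$ is a field of
characteristic $0$. Evertse proved that, unless $(a_1,\ldots,a_n)$ lies in
one of finitely many cosets of $\Ga$, the non-degenerate solutions
$\bx\in\Ga$ of $a_1x_1+\cdots+a_nx_n=1$ can be covered by $2^n$ proper linear
subspaces of $K^n$. His proof uses Laurent's theorem on subvarieties of tori
and a bound for the number of solutions that is uniform in the coefficients.
We give a shorter proof that needs neither. Apart from linear algebra, it uses
only the fact that a fixed equation of this type has finitely many
non-degenerate solutions. We also show by an example that $2^n$ cannot be
lowered beyond $2^n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic $0$. For $\bx,\by\in K^n$ we
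write $\bx\cdot\by=(x_1y_1,\ldots,x_ny_n)$ and
$\langle\bx,\by\rangle=x_1y_1+\cdots+x_ny_n$. The first operation makes $\Kn$
a group with identity $\bone=(1,\ldots,1)$. A subgroup $\Ga$ of $\Kn$ has
\emph{finite rank} if its quotient by some finitely generated subgroup is a
torsion group. This property passes to finite direct products and to
homomorphic images.

Given such a group $\Ga$ and a tuple $\ba=(a_1,\ldots,a_n)\in\Kn$, we study the
equation
\begin{equation}\label{1.1}
a_1x_1+\cdots+a_nx_n=1\quad\text{in }\bx=(x_1,\ldots,x_n)\in\Ga .
\end{equation}
A solution is \emph{non-degenerate} if $\sum_{j\in J}a_jx_j\neq0$ whenever
$\emptyset\neq J\subseteq\{1,\ldots,n\}$. We denote the set of non-degenerate
solutions by $S(\ba)$. The cosets of $\Ga$ in $\Kn$ are called
\emph{$\Ga$-equivalence classes}. Since $S(\bu\cdot\ba)=\bu^{-1}\cdot S(\ba)$
for $\bu\in\Ga$, the size of $S(\ba)$ and the number of proper linear subspaces
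needed to cover it depend only on the class of $\ba$.

For $n=2$, the work of Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST}
shows that $S(\ba)$ has at most two elements outside finitely many classes.
For $n\geq3$ no bound of this kind is independent of $\Ga$, and one counts
subspaces instead of solutions. Evertse and Gy\H{o}ry \cite{EG} proved, for
$S$-unit equations, that $2^{(n+1)!}$ subspaces suffice outside finitely many
classes. Evertse \cite{E92} lowered this to $(n!)^{2n+2}$, and then obtained
the following result \cite{E04}, which he stated for $n\geq3$.

\begin{theorem}
Let $n\geq2$ and let $\Ga$ be a subgroup of $\Kn$ of finite rank. For all
$\ba\in\Kn$ outside finitely many $\Ga$-equivalence classes, the
non-degenerate solutions of \eqref{1.1} lie in a union of at most $2^n$ proper
linear subspaces of $K^n$.
\end{theorem}

The only earlier proof known to us is that of \cite{E04}. It lists all
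non-degenerate solutions as the rows of a matrix, whose size is controlled by
a bound for $|S(\ba)|$ independent of $\ba$ (see \cite{EG,ESS}). Laurent's
theorem on subvarieties of tori \cite{L} then deforms this matrix along a
one-parameter subgroup. The deformed linear system is solved over
$K(\lambda)$, and a suitably normalized solution is specialized at
$\lambda=-1$.

We keep from \cite{E04} the rank condition on a matrix of solutions, the idea
of indexing the subspaces by sign vectors, and the subtraction by which
non-degeneracy is used. Two observations make the rest unnecessary.

First, there is no need to list all solutions. A union of $2^n$ hyperplanes is
the zero set of a form of degree $2^n$, so a bounded number of solutions
already witnesses that no covering exists. This replaces the uniform bound for
$|S(\ba)|$. The dimension count involved is the familiar one behind Helly-type
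theorems for hypersurfaces (see Deza and Frankl \cite{DF}). A reduction to
finite subsets, with no bound on their size, appears in \cite[Lemma 6.1]{ESS}.

Second, there is no need to deform the matrix. It is enough to change the signs
of some entries, and suitable signs can be read off from the vanishing subsums
of its minors. Splitting into minimal vanishing subsums is a standard device,
which also underlies Laurent's theorem. The small part of that argument which
we need is proved in full below.

Our only arithmetic input is thus the finiteness of $S(\ba)$ for each fixed
equation. As in \cite{E04}, the exceptional classes are not determined
effectively.

Section 2 contains the lemma on sign changes, and Section 3 the proof of the
Theorem. Section 4, which is independent of the proof, shows that $2^n-2$
subspaces may be needed for infinitely many classes. The lower bound given in
\cite{E04} was $n$.

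\section{Sign changes in polynomial equations}

We use the basic finiteness theorem for unit equations. It is due to Evertse
\cite{E84} and van der Poorten and Schlickewei \cite{PS} for finitely generated
groups, and to Laurent \cite{L} for groups of finite rank. See
\cite[Theorem 1.1]{ESS} for a statement in the present notation, with a bound
that we do not need.

\begin{theoremA}
Let $k\geq1$, let $\alpha_1,\ldots,\alpha_k\in K^*$, and let $G$ be a subgroup
of $(K^*)^k$ of finite rank. Then $\alpha_1y_1+\cdots+\alpha_ky_k=1$ has only
finitely many non-degenerate solutions $\by\in G$.
\end{theoremA}

For $\bx\in(K^*)^m$ and $\bp\in\Z^m$, put
$\bx^{\bp}=x_1^{p_1}\cdots x_m^{p_m}$.

\begin{lemma}\label{signs}
Let $f_1,\ldots,f_R\in K[X_1,\ldots,X_m]$, and let $\Delta$ be a subgroup of
$(K^*)^m$ of finite rank. For all but finitely many common zeros $\bx\in\Delta$
of $f_1,\ldots,f_R$, there is an $\beps\in\{-1,1\}^m$ with $\beps\neq\bone$
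such that $\beps\cdot\bx$ is again a common zero (not necessarily in $\Delta$).
\end{lemma}

\begin{proof}
Suppose that $Z\subseteq\Delta$ is an infinite set of common zeros admitting no
such $\beps$. For $\bx\in Z$, partition the terms of each $f_i$ into
\emph{blocks}, that is, minimal non-empty sets of terms whose sum vanishes at
$\bx$. After passing to an infinite subset of $Z$, the partitions are the same
for all $\bx\in Z$.

If $\gamma_0\bX^{\bp_0},\ldots,\gamma_k\bX^{\bp_k}$ is a block, then
$(\bx^{\bp_1-\bp_0},\ldots,\bx^{\bp_k-\bp_0})$ is a non-degenerate solution of
$\sum_{h=1}^k(-\gamma_h/\gamma_0)y_h=1$ in a fixed homomorphic image of
$\Delta$. By Theorem A it takes only finitely many values. Passing to an
infinite subset once more, we may assume that $\bx^{\bd}$ is constant on $Z$
for every $\bd\in D$, where $D\subset\Z^m$ is the set of differences of two
exponent vectors from the same block.

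If $D$ spanned $\Q^m$, the group generated by $D$ would contain $\delta\Z^m$
for some integer $\delta\geq1$. Then $x_1^\delta,\ldots,x_m^\delta$ would be
constant on $Z$, and $Z$ would be finite. So some $\bc\in\Z^m$ with
$\gcd(c_1,\ldots,c_m)=1$ is orthogonal to $D$. Put
$\beps=((-1)^{c_1},\ldots,(-1)^{c_m})\neq\bone$. The sign
$\beps^{\bp}=(-1)^{\langle\bc,\bp\rangle}$ is the same for all exponent vectors
$\bp$ in a block. Hence, for $\bx\in Z$, the sum of each block also vanishes at
$\beps\cdot\bx$, contrary to the choice of $Z$.
\end{proof}

\section{Proof of the Theorem}

Call $\ba$ \emph{bad} if $S(\ba)$ cannot be covered by $2^n$ proper linear
subspaces of $K^n$. In that case $S(\ba)$ contains some $\bu$, and the
equivalent tuple $\bu\cdot\ba$ is bad and has the non-degenerate solution
$\bone$. It therefore suffices to show that there are only finitely many bad
$\ba$ with $\bone\in S(\ba)$. Let $\ba$ be one of them.

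Let $V$ be the space of forms of degree $2^n$ in $n$ variables over $K$, and
let $N=\dim V$. The linear functionals $F\mapsto F(\bx)$ on $V$, for
$\bx\in S(\ba)$, span a space of dimension at most $N$, and the one given by
$\bx=\bone$ is non-zero. So we can choose
$\bx_1=\bone,\bx_2,\ldots,\bx_N\in S(\ba)$, with repetitions allowed, such that
every $F\in V$ vanishing at these points vanishes on all of $S(\ba)$. Applying
this to products of $2^n$ non-zero linear forms, we see that
\begin{equation}\label{3.1}
\bx_1,\ldots,\bx_N\text{ cannot be covered by $2^n$ proper linear subspaces
of $K^n$.}
\end{equation}
In particular these points span $K^n$, so they determine $\ba$ through the
equations $\langle\ba,\bx_i\rangle=1$.

The same equations show that the $N\times(n+1)$ matrix with rows $(\bx_i,1)$
has rank at most $n$. Regard its minors of order $n+1$ as polynomials in the
coordinates of $\bx_2,\ldots,\bx_N$. These polynomials do not depend on $\ba$,
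and $(\bx_2,\ldots,\bx_N)$ is a common zero in $\Delta=\Ga^{N-1}$. We claim
that it is one of the finitely many exceptions in Lemma \ref{signs}. Since it
determines $\ba$, this will prove the Theorem.

Suppose it is not an exception. Then there are
$\beps_1=\bone,\beps_2,\ldots,\beps_N\in\{-1,1\}^n$, not all equal, such that
the matrix with rows $(\beps_i\cdot\bx_i,1)$ has rank at most $n$. So there is
a non-zero $(\bb,b_0)\in K^n\times K$ with
$\langle\bb,\beps_i\cdot\bx_i\rangle=b_0$ for all $i$. As
$\langle\ba,\bx_i\rangle=1$, this says that
\begin{equation}\label{3.2}
\langle\beps_i\cdot\bb-b_0\ba,\ \bx_i\rangle=0\qquad(i=1,\ldots,N).
\end{equation}
There are at most $2^n$ distinct vectors $\beps_i\cdot\bb-b_0\ba$, so by
\eqref{3.1} one of them is zero. Thus $\bb=b_0\,\beps_k\cdot\ba$ for some $k$,
and $b_0\neq0$ because $(\bb,b_0)$ is non-zero. Substituting this in
\eqref{3.2} and dividing by $-2b_0$ gives
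\[
\sum_{j:\ \eps_{ij}\neq\eps_{kj}}a_jx_{ij}=0\qquad(i=1,\ldots,N),
\]
where $\eps_{ij}$ and $x_{ij}$ are the coordinates of $\beps_i$ and $\bx_i$.
Each $\bx_i$ is non-degenerate, so each of these sums is empty. Hence
$\beps_i=\beps_k$ for all $i$, a contradiction.\qed

\section{Equations that need $2^n-2$ subspaces}

Let $n\geq2$ and $M=n2^n$. Let $G\subset\Q^*\subseteq K^*$ be the group
generated by $1,2,\ldots,M$, and take $\Ga=G^n$. For $t=2^{2^s}$ with
$s=0,1,2,\ldots$, put
\[
\ba_t=\frac{1}{M(1+t)}\,\bone .
\]
Equation \eqref{1.1} then reads $x_1+\cdots+x_n=M+Mt$. All its solutions are
non-degenerate, since $G$ consists of positive rational numbers.

\begin{proposition}
The tuples $\ba_t$ represent infinitely many $\Ga$-equivalence classes, and no
$S(\ba_t)$ can be covered by fewer than $2^n-2$ proper linear subspaces of
$K^n$.
\end{proposition}

\begin{proof}
The Fermat numbers $1+t$ are pairwise coprime, so all but finitely many of them
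have no prime factor up to $M$. The quotient of two different such numbers is
not in $G$. This gives the first assertion.

Fix $t$, and suppose that a product $F$ of fewer than $2^n$ non-zero linear
forms vanishes on $S(\ba_t)$. For a non-empty proper subset $J$ of
$\{1,\ldots,n\}$, let $A_J$ be the affine subspace of $K^n$ given by
\[
\sum_{j\in J}x_j=M,\qquad\sum_{j\notin J}x_j=Mt .
\]
Put $y_j=x_j$ for $j\in J$ and $y_j=x_j/t$ for $j\notin J$. Omit one index in
$J$ and one outside $J$. The remaining $n-2$ numbers $y_j$ are coordinates on
$A_J$. When they lie in $\{1,\ldots,2^n\}$, the two omitted ones are integers
between $1$ and $M$, so that $\bx\in S(\ba_t)$.

Thus the restriction of $F$ to $A_J$ is a polynomial of degree less than $2^n$
which vanishes on the grid $\{1,\ldots,2^n\}^{n-2}$. It is therefore zero, and
so one of the linear factors of $F$ vanishes on $A_J$. Since $A_J$ has
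dimension $n-2$ and does not contain the origin, it spans a hyperplane. That
factor is therefore proportional to
\[
t\sum_{j\in J}X_j-\sum_{j\notin J}X_j .
\]
As $t>1$, no two of these $2^n-2$ forms are proportional. Hence $F$ has at
least $2^n-2$ factors, which gives the second assertion.
\end{proof}

Consequently, the least number that can stand in place of $2^n$ in the Theorem,
for all $\Ga$, is $2^n-2$, $2^n-1$ or $2^n$. For $n=2$ it is the first of these,
by \cite{EGST}. We do not determine it for $n\geq3$.

\end{document}
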